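\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\critCV}{\mathrm{crit}_{\mathrm{CV}}}
\newcommand{\critC}{\mathrm{crit}_{C}}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Choice of $V$ for Cross-Validated Best-Subset Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how the loss of the estimator selected by $V$-fold cross-validation depends on $V$, when cross-validation chooses the size of a best-subset estimator. In least-squares density estimation, we prove that using $V$ folds costs $\sqrt V/n$, up to logarithmic factors. We first establish an oracle inequality with leading constant $1+o(1)$ and a remainder of this order, for the estimator retrained on the whole sample. We then prove a matching lower bound, which holds density by density and is not removed by bias correction or by overpenalization. In particular, with the cosine basis, the leave-one-out never converges faster than $n^{-1/2}$, however smooth the density is, whereas $5$-fold and $10$-fold cross-validation attain the Sobolev minimax rates up to a logarithm. A similar separation is proved for best-subset least-squares regression, the setting of the experiments from which the advice $V=5$ or $10$ originates.
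\end{abstract}

\noindent\textbf{Keywords:} $V$-fold cross-validation, leave-one-out, best-subset selection, density estimation, oracle inequality, lower bound

\section{Introduction}
Anyone who tunes an estimator by $V$-fold cross-validation has to choose $V$; see \citet{AC10} for a survey. The standard advice is $V=5$ or $10$ \citep[Section~7.10]{HTF09}. It goes back in particular to \citet{BS92}, who used cross-validation for choosing the number of variables in subset selection. In their experiments, these values gave better final estimators than the leave-one-out ($V=n$), in addition to being cheaper. \citet{Bre96} attributed this to the instability of subset selection.

The theory of model selection has so far pointed in another direction. For projection estimators on fixed linear models in density estimation, \citet{AL16} prove an oracle inequality whose remainder does not depend on $V$, and they show that the variance of the criterion decreases with $V$. So the leave-one-out is asymptotically optimal, and small values of $V$ are mainly justified by their cost. For $V$-fold penalization, they recommend the largest affordable $V$. They conjecture that most of their conclusions hold much more generally, while noting that other behaviours have been reported. They also stress that a rigorous comparison between two values of $V$ requires a lower bound on the loss of the selected estimator, and that hardly any such bound is available.

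Two questions therefore remain. (1) Can a large $V$ really deteriorate the selected estimator, for a standard family of estimators? (2) If so, by how much, and which values of $V$ are safe?

\medbreak
This paper answers both questions for best-subset estimators. We keep the framework of \citet{AL16}, except that the model of dimension $D$ is the best of its size for the training data instead of being fixed in advance.

The first main contribution (Theorem~\ref{thm.oracle}) is an oracle inequality for the selected estimator $\sh_{\Dh}$. The second one (Theorem~\ref{thm.lower}) is a lower bound on its loss. Together they show that, with large probability,
\begin{equation}\label{eq.main}
c\,\frac{\sqrt V}{n}\;\le\;\|\sh_{\Dh}-s\|^2\;\le\;\bigl(1+o(1)\bigr)\min_D\|\sh_D-s\|^2+(\log n)^{O(1)}\frac{\sqrt V}{n}
\end{equation}
when $V$ and $n/V$ exceed some power of $\log n$. The lower bound extends up to $V=n$. It holds for each density $s$, not only in the worst case. Since a fixed $V$ gives nearly minimax rates (Proposition~\ref{pro.smallV}), $5$-fold cross-validation beats the leave-one-out by a power of $n$ for every density of smoothness larger than $1/2$.

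We also treat random-design regression (Theorem~\ref{thm.reg}). For a sparse linear model, best-subset least squares converges at rate $\log(n)/n$ when tuned with a fixed number of folds. When tuned by the leave-one-out, it converges no faster than $n^{-1/2}(\log n)^{-2}$.

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$ and $\ell=\log n$, and $Z$ is a standard Gaussian variable. The letters $\kappa$ and $c$ denote positive constants that may change from line to line. Unless otherwise stated, they depend only on the constant $A$ of Section~\ref{sec.frame}. The notation $x\lesssim y$ means $x\le\kappa y$. All results on density estimation are stated for $n\ge n_0(A)$.

\section{Best-Subset Estimators and $V$-Fold Procedures}\label{sec.frame}

\subsection{Statistical Framework}
We observe independent variables $\xi_1,\dots,\xi_n$ with density $s$ with respect to a known probability measure $\mu$. The loss of $t\in L^2(\mu)$ is $\|t-s\|^2$, and the least-squares contrast is $\gamma(t;x)=\|t\|^2-2t(x)$. We write $P_n$ for the empirical measure and $P_n^{(B)}$ for that of $(\xi_i)_{i\in B}$.

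Let $(1,\psi_1,\dots,\psi_d)$ be orthonormal in $L^2(\mu)$. Put $\theta_j=\E\psi_j(\xi_1)$ and $\sigma_j^2=\var\psi_j(\xi_1)$. We assume that, for some $A\ge2$,
\begin{gather}
\|s\|_\infty\le A,\qquad \|\psi_j\|_\infty\le A,\qquad \sigma_j^2\ge 1/A\quad\text{for all }j\in[d],\tag{\textbf{H1}}\label{H1}\\
n^{1/2+1/A}\le d\le n.\tag{\textbf{H2}}\label{H2}
\end{gather}

\begin{example}[Cosine basis]\label{ex.cos}
Let $\mu$ be the Lebesgue measure on $[0,1]$, $\psi_j(x)=\sqrt2\cos(\pi jx)$ and $d=n$. The law of $\psi_j(\xi_1)$ has density at most $\|s\|_\infty$ with respect to a fixed arcsine law. Hence \eqref{H1} and \eqref{H2} hold for every bounded density, with $A$ depending only on $\|s\|_\infty$.
\end{example}

For $D\in\{0,\dots,d\}$, let $m_D$ be the set of indices of the $D$ largest $|P_n\psi_j|$, ties being broken by index. The best-subset estimator
\[
\sh_D=1+\sum_{j\in m_D}(P_n\psi_j)\,\psi_j
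\]
minimizes $P_n\gamma$ among all functions $1+\sum_jt_j\psi_j$ with at most $D$ nonzero coefficients. Every hard-thresholding estimator is one of the $\sh_D$.

\subsection{$V$-Fold Cross-Validation and $V$-Fold Penalties}
Let $V\ge2$ divide $n$, and let $B_1,\dots,B_V$ be a partition of $[n]$ into sets of size $n/V$. Put $P_n^v=P_n^{(B_v^c)}$, and define $m_D^v$ and $\sh_D^{\,v}$ as above with $P_n^v$ in place of $P_n$. The subset is thus chosen again for each fold. The $V$-fold cross-validation criterion and the $V$-fold penalized criterion of \citet{Arl08} are
\begin{align*}
\critCV(D)&=\frac1V\sum_{v=1}^VP_n^{(B_v)}\gamma(\sh_D^{\,v}),\\
\critC(D)&=P_n\gamma(\sh_D)+\frac{C(V-1)}V\sum_{v=1}^V(P_n-P_n^v)\gamma(\sh_D^{\,v}).
\end{align*}
Here $C>0$ is the overpenalization factor, and $C=1$ gives the bias-corrected criterion of \citet{Bur89}. Unless otherwise stated, $\Dh$ is any minimizer of $\critCV$ over $\{0,\dots,d\}$. The final estimator $\sh_{\Dh}$ is trained on the whole sample.

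\subsection{Stable Sizes}
We use the standardized quantities
\[
b_j=\sqrt n\,\theta_j,\qquad z_j=\sqrt n\,P_n\psi_j,\qquad e_j=z_j-b_j,\qquad u_{jv}=\sqrt n\,(P_n-P_n^v)\psi_j,
\]
which satisfy $\sum_vu_{jv}=0$, and the polynomial
\begin{equation}\label{eq.Q}
Q(z,u)=z^2+2(V-1)zu-(2V-1)u^2=Vz^2-(V-1)(z-u)^2-Vu^2 .
\end{equation}
We call a size $D$ \emph{stable} if $m_D^v=m_D$ for every $v$.

\begin{lemma}\label{le.basic}
For every $D$,
\begin{equation}\label{eq.formula}
\critCV(D)=-1-\frac1{nV}\sum_{v=1}^V\sum_{j\in m_D^v}Q(z_j,u_{jv}),
\end{equation}
and both $\critCV(D)$ and $\critC(D)$ are at least $P_n\gamma(\sh_D)=-1-n^{-1}\sum_{j\in m_D}z_j^2$. If $D$ is stable, they are equal to
\[
P_n\gamma(\sh_D)+\frac{2x}{nV}\sum_{j\in m_D}\sum_{v=1}^Vu_{jv}^2,
\]
with $x=V-1/2$ and $x=C(V-1)$ respectively.
\end{lemma}
Lemma~\ref{le.basic} is proved in Section~\ref{app.basic}. Its last formula is the one of \citet[Lemma~1]{AL16} for a fixed model. At a stable size, cross-validation therefore charges nothing for the search among subsets, that is, for what \citet{Tib15} calls the search degrees of freedom.

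\section{Oracle Inequalities}

\subsection{Concentration of Functions of the Empirical Coefficients}
Removing a fold moves each $z_j$ by about $V^{-1/2}$. The criterion thus depends on the number of coefficients in windows of that width, and the coefficients are dependent. The next result shows that they can be treated as independent Gaussian variables down to nearly the scale $n^{-1/2}$ of a single observation.

\begin{proposition}\label{pro.conc}
Assume \eqref{H1} and $d\le n$. There is a constant $\kappa_1$ such that the following holds. Let $B\subset[n]$ and an integer $q\ge1$ satisfy $q\le|B|\le n/2$. Put
\[
\eta=\kappa_1\sqrt{\ell^3/q},\qquad \omega=\kappa_1\sqrt{q\ell/n},\qquad u_j=\sqrt n\,(P_n-P_n^{(B^c)})\psi_j,
\]
and assume $\eta\le1$. Let $W_j$ be a centered Gaussian vector of $\R^2$ with independent coordinates of variances $\sigma_j^2$ and $\sigma_j^2|B|/(n-|B|)$. For any measurable $F_1,\dots,F_d:\R^2\to[-1,1]$, with probability at least $1-n^{-6}$,
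\[
\sum_{j=1}^d\;\inf_{\|x-(e_j,u_j)\|_\infty\le\omega}F_j(x)\;\le\;\sum_{j=1}^d\E F_j(W_j)+\eta\Bigl(q+\sum_{j=1}^d\E|F_j(W_j)|\Bigr).
\]
\end{proposition}
Proposition~\ref{pro.conc} is proved in Section~\ref{app.conc}, by turning Lindeberg's replacement method into a martingale argument. The $F_j$ need not be continuous. Since the error is relative, the result also applies to rare events.

\subsection{Oracle Inequality for $V$-Fold Cross-Validation}

\begin{theorem}\label{thm.oracle}
Assume \eqref{H1}, \eqref{H2} and $(\log n)^{14}\le V\le n/(\log n)^{32}$. With probability at least $1-1/n$,
\[
\|\sh_{\Dh}-s\|^2\le\Bigl(1+\frac1{\log n}\Bigr)\min_{0\le D\le d}\|\sh_D-s\|^2+\kappa(\log n)^{14}\,\frac{\sqrt V}n .
\]
\end{theorem}
Theorem~\ref{thm.oracle} is proved in Section~\ref{app.oracle}. The oracle is trained on all $n$ observations and is the best one for the sample at hand. No smoothness or sparsity is assumed. We have not tried to optimize the powers of $\log n$.

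For small $V$, a simpler argument gives the usual benchmark of thresholding estimators \citep{DJ94}.

\begin{proposition}\label{pro.smallV}
Assume \eqref{H1} and \eqref{H2}, and let $s_d=1+\sum_{j\le d}\theta_j\psi_j$. For every $V\ge2$, with probability at least $1-1/n$,
\[
\|\sh_{\Dh}-s\|^2\le\|s_d-s\|^2+\kappa\sum_{j=1}^d\min\Bigl\{\theta_j^2,\frac{\log n}n\Bigr\}+\kappa\,\frac{V^2(\log n)^2}n .
\]
\end{proposition}
Proposition~\ref{pro.smallV} is proved in Section~\ref{app.smallV}. In Example~\ref{ex.cos} with $V$ fixed, the bound is of order $(\log n/n)^{2\beta/(2\beta+1)}$ when $\sum_jj^{2\beta}\theta_j^2<\infty$. It is of order $(\log n)^2/n$ when finitely many $\theta_j$ are nonzero.

\subsection{Comparison with Previous Works}
Oracle inequalities for arbitrary estimators, such as those of \citet{VDL06}, treat each fold as a separate hold-out. Their remainder is of order $V/n$ up to logarithms, and they concern estimators trained on $n(V-1)/V$ observations. For fixed linear models, the remainder does not depend on $V$ \citep{AL16}; see also \citet{Cel14} for the leave-$p$-out and \citet{Mai21} for a local analysis of the criterion. These results use the linearity of the estimators, whereas $\sh_D$ is discontinuous in $P_n$.

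Theorem~\ref{thm.oracle} lies between the two. The gain from $V$ to $\sqrt V$ comes from the identity $\sum_vu_{jv}=0$, which cancels the validation noise of all coefficients that are not close to the selection boundary. \citet{LPS24} use a similar cancellation for estimating the risk of smooth estimators.

The closest works on unstable estimators deal with risk estimation. \citet{Bre96} relates the inaccuracy of the leave-one-out to the discontinuity of subset selection, and \citet{KR99} show that accuracy bounds for the leave-one-out require some stability. \citet{NUW26} find a mean squared error of order $\sqrt V/n$ for $V$-fold cross-validation applied to the majority classifier. The mechanism is the same as ours for a single coefficient: a discontinuity is crossed with probability of order $V^{-1/2}$. These results do not give the loss of a selected estimator, to which we now turn.

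\section{Dependence on $V$ of the Loss of the Selected Estimator}
Our second main result shows that the remainder of Theorem~\ref{thm.oracle} is always incurred.

\begin{theorem}\label{thm.lower}
Assume \eqref{H1}, \eqref{H2} and $(\log n)^9\le V\le n$. Let $\Dh$ minimize either $\critCV$, or $\critC$ for some $C\in(0,A]$. With probability at least $1-1/n$,
\[
\|\sh_{\Dh}-s\|^2\ge c\,\frac{\sqrt V}n .
\]
In particular, the loss obtained with the leave-one-out is at least $c/\sqrt n$.
\end{theorem}
Theorem~\ref{thm.lower} is proved in Section~\ref{app.lower}. Informally, and ignoring logarithms, consecutive noise coefficients of rank about $D$ are at distance $1/D$ from each other. So some size of order $\sqrt V$ is stable. By Lemma~\ref{le.basic}, the criterion then counts about $\sqrt V$ noise coefficients as a gain, and no small subset can compete. For each fixed $D$, the expectation of the criterion remains correct, because it takes large values when $D$ is not stable. The minimization simply avoids these sizes.

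Theorems~\ref{thm.oracle} and~\ref{thm.lower} immediately give the range of values of $V$ for which cross-validation is asymptotically optimal.

\begin{corollary}\label{cor}
Assume \eqref{H1} and \eqref{H2}. Suppose that $\min_D\|\sh_D-s\|^2=n^{\alpha-1+o_P(1)}$ and $V=n^{\nu+o(1)}$, with $\alpha,\nu\in(0,1)$. Then
\[
\frac{\|\sh_{\Dh}-s\|^2}{\min_D\|\sh_D-s\|^2}=
\begin{cases}
1+o_P(1)&\text{if }\nu<2\alpha,\\
n^{\nu/2-\alpha+o_P(1)}&\text{if }\nu>2\alpha.
\end{cases}
\]
\end{corollary}
In words, $V$ must stay below the square of the effective dimension $n\min_D\|\sh_D-s\|^2$. For instance, if $|\theta_j|$ is of order $j^{-\beta-1/2}$ in Example~\ref{ex.cos}, then $\alpha=1/(2\beta+1)$ by Eq.~\eqref{eq.size} and~\eqref{eq.det} below. The transition then occurs at $V=n^{2/(2\beta+1)}$.

This failure differs from the inconsistency of the leave-one-out for identifying a true model among finitely many \citep{Sha93}. In that case, a few superfluous variables are kept and the loss remains of order $1/n$.

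\section{Best-Subset Least-Squares Regression}\label{sec.reg}
We now consider the type of problem simulated by \citet{BS92}. The observations $(x_i,y_i)_{i\le n}$ are independent, with
\[
y_i=\langle x_i,\theta\rangle+\varepsilon_i,\qquad (\varepsilon_i,x_i)\sim\mathcal N(0,I_{1+d}),\qquad \sqrt n\le d\le n .
\]
The vector $\theta$ has $k\ge0$ nonzero entries, whose number and values do not depend on $n$. Let $\thh_D$ minimize the residual sum of squares among vectors with at most $D$ nonzero entries. Let $\Dh$ minimize the $V$-fold cross-validation criterion, for the contrast $\gamma(t;x,y)=(y-\langle x,t\rangle)^2$, over $0\le D\le\min\{d,n/(\log n)^2\}$. The excess prediction risk of $t$ is $\|t-\theta\|^2$.

\begin{theorem}\label{thm.reg}
The following statements hold with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $V$ is fixed, then $\|\thh_{\Dh}-\theta\|^2\le\kappa(k,V)\log(n)/n$.
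\item[(ii)] If $(\log n)^7\le V\le n$, then $\displaystyle\|\thh_{\Dh}-\theta\|^2\ge\frac{\sqrt V}{1000\,n(\log n)^2}$.
\end{enumerate}
\end{theorem}
Theorem~\ref{thm.reg} is proved in Section~\ref{app.reg}. Here the best subsets need not be nested and cannot be found by sorting. We obtain a stable size in another way, by showing that the best subset has a large margin wherever the optimal fit is strongly concave as a function of $D$.

\section{Discussion}

\paragraph{Limits of the results.}
The two sides of Eq.~\eqref{eq.main} match only up to logarithmic factors. Theorem~\ref{thm.oracle} does not cover $V>n/(\log n)^{32}$, so we do not prove that the leave-one-out attains the rate $n^{-1/2}$. In regression, we do not prove an upper bound matching Theorem~\ref{thm.reg}(ii). Our results do not rank the values of $V$ inside the optimal range, and they do not distinguish $V=5$ from $V=10$.

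\paragraph{Conclusion on the choice of $V$.}
For fixed linear models, the analysis of \citet{AL16} suggests increasing $V$ as far as the computing budget allows, once the bias is under control. This rule does not extend to models chosen from the data. For best-subset estimators, a large $V$ has a statistical cost $\sqrt V/n$, and neither bias correction nor a constant overpenalization factor removes it.

A fixed $V$ gives nearly minimax rates. A polylogarithmic $V$ gives asymptotic optimality as soon as the oracle loss exceeds $1/n$ by a large enough power of $\log n$. The leave-one-out loses a power of $n$ whenever the oracle converges polynomially faster than $n^{-1/2}$. So, for subset selection, a moderate number of folds should be preferred even when computation is free.

\appendix
\section{Proofs}
Put $X_{ij}=\psi_j(\xi_i)-\theta_j$. By \eqref{H1} and orthonormality,
\begin{equation}\label{eq.X}
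|X_{ij}|\le2A,\qquad 1/A\le\sigma_j^2\le A,\qquad \var\Bigl(\sum_jt_jX_{ij}\Bigr)\le A\sum_jt_j^2\quad\text{for all }t\in\R^d.
\end{equation}
With $T_{jv}=n^{-1/2}\sum_{i\in B_v}X_{ij}$, we have
\begin{equation}\label{eq.T}
e_j=\sum_vT_{jv},\qquad u_{jv}=\frac{V}{V-1}\Bigl(T_{jv}-\frac{e_j}V\Bigr).
\end{equation}
The loss is $\|\sh_D-s\|^2=\|s_d-s\|^2+L(D)/n$, where
\[
L(D)=\sum_{j\in m_D}e_j^2+\sum_{j\notin m_D}b_j^2 .
\]

By Hoeffding's lemma, $e_j$ and $u_{jv}$ are sub-Gaussian with variance factors $A^2$ and $A^2/(V-1)$. Set
\[
\Lambda=\kappa_0\sqrt\ell,\qquad\delta=\Lambda/\sqrt V .
\]
We fix $\kappa_0$ so that each event $\{|e_j|>\Lambda\}$ and $\{|u_{jv}|>\delta\}$ has probability at most $n^{-8}$, and so that the same holds for Gaussian variables with the same variances. Let $\Omega_0$ be the event where none of them occurs. Then $\Prob(\Omega_0)\ge1-2n^{-6}$.

Let $\lambda(D)$ and $\lambda^v(D)$ be the $(D+1)$-th largest values of $(|z_j|)_j$ and $(|z_j-u_{jv}|)_j$ respectively, both being $0$ if $D=d$. Then $\lambda(D)\le A\sqrt n$, and $|\lambda^v(D)-\lambda(D)|\le\delta$ on $\Omega_0$.

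\subsection{Proof of Lemma~\ref{le.basic}}\label{app.basic}
We have $P_n^{(B_v)}=VP_n-(V-1)P_n^v$. So an index $j\in m_D^v$ contributes
\[
(z_j-u_{jv})^2-2(z_j-u_{jv})\bigl(z_j+(V-1)u_{jv}\bigr)=-Q(z_j,u_{jv})
\]
to $nP_n^{(B_v)}\gamma(\sh_D^{\,v})$, which proves Eq.~\eqref{eq.formula}. It contributes $-2u_{jv}(z_j-u_{jv})$ to $n(P_n-P_n^v)\gamma(\sh_D^{\,v})$. The formulas for a stable $D$ follow from $\sum_vu_{jv}=0$.

Since $\sh_D$ and $\sh_D^{\,v}$ minimize $P_n\gamma$ and $P_n^v\gamma$ over the same set, and since $P_n=V^{-1}\sum_vP_n^v$,
\begin{equation}\label{eq.erm}
\frac1V\sum_vP_n^v\gamma(\sh_D^{\,v})\le P_n\gamma(\sh_D)\le\frac1V\sum_vP_n\gamma(\sh_D^{\,v}).
\end{equation}
Both lower bounds follow. This last argument is valid for any empirical risk minimizer, as is well known for the leave-one-out \citep{KR99}.\qed

\subsection{Proof of Proposition~\ref{pro.conc}}\label{app.conc}
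We use the following classical facts on the orthonormal Hermite polynomials $H_r$. For bounded measurable $\Phi$ and $0\le t<1$, Mehler's formula reads
\[
\E\Phi\bigl(ty+\sqrt{1-t^2}\,Z\bigr)=\sum_{r\ge0}t^r\,\E[\Phi(Z)H_r(Z)]\,H_r(y).
\]
Hypercontractivity gives $\|H_r(Z)\|_p\le p^{r/2}$ for $p\ge2$; see \citet[Chapters~4--5]{Jan97} for both. Cram\'er's inequality gives $|H_r(y)|\le2\exp(y^2/4)$ \citep[22.14.17]{AS64}. We also use the inequality of \citet{Fre75}: a martingale started at $0$, with increments bounded by $b$ and predictable variation at most $w$, stays in $\pm(\sqrt{2wx}+bx)$ with probability at least $1-2\exp(-x)$.

The vector $(e_j,u_j)$ is a linear function of the two sums $\sum_{i\in B}X_{ij}$ and $\sum_{i\notin B}X_{ij}$, with coefficients bounded by $n^{-1/2}$. It has the same covariance as $W_j$. Set aside $q$ indices in $B$ and $q$ indices in $B^c$, and label the other ones $1,\dots,n-2q$. Let $x_j^{(i)}$ be obtained from $(e_j,u_j)$ by keeping $X_{1j},\dots,X_{ij}$ and replacing all other terms by independent $\mathcal N(0,\sigma_j^2)$ variables. Define
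\[
M_i=\sum_j\E\bigl[F_j(x_j^{(i)})\,\big|\,\xi_1,\dots,\xi_i\bigr],\qquad\text{so that}\qquad M_0=\sum_j\E F_j(W_j).
\]

\emph{One step.} Assume first that $0\le F_j\le1$, and condition on $\xi_1,\dots,\xi_{i-1}$. Let $k$ be the number of Gaussian terms of $x_j^{(i-1)}$ in the part, $B$ or $B^c$, that contains $i$. Then $k>q$, and each value of $k$ occurs for at most two steps. Let $\Phi_j(y)\in[0,1]$ be the expectation of $F_j(x_j^{(i-1)})$ given that these $k$ terms sum to $\sigma_j\sqrt k\,y$. Put $p_j=\E\Phi_j(Z)$ and $c_{jr}=\E[\Phi_j(Z)H_r(Z)]$. Then $M_{i-1}=\sum_jp_j$, and Mehler's formula with $t=k^{-1/2}$ gives
\[
\Delta_i:=M_i-M_{i-1}=\sum_{r\ge1}k^{-r/2}\sum_jc_{jr}H_r(X_{ij}/\sigma_j).
\]
By H\"older's inequality and hypercontractivity with $p=\ell$,
\[
|c_{jr}|\le p_j^{1-1/\ell}\ell^{r/2}\le3\,(p_j+1/n)\,\ell^{r/2}.
\]
By Cram\'er's inequality and Eq.~\eqref{eq.X}, the term of order $r$ in $\Delta_i$ is bounded by $\kappa(M_{i-1}+1)(\ell/k)^{r/2}$. The terms of order $1$ and $2$ are centered. By Eq.~\eqref{eq.X}, the term of order $1$ has variance at most $A^2k^{-1}\sum_jc_{j1}^2\lesssim(M_{i-1}+1)\ell/k$. With $N=M_{i-1}+1$, and since $\ell/k\le1/4$, we obtain conditionally on the past
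\[
|\Delta_i|\lesssim N\sqrt{\ell/k},\qquad|\E\Delta_i|\lesssim N(\ell/k)^{3/2},\qquad\E\Delta_i^2\lesssim N\ell/k+N^2\ell^2/k^2 .
\]

\emph{Summation.} Put $N_*=M_0+q$, and stop at the first $i$ such that $|M_i-M_0|>N_*$. At every step up to and including this one, $N\le2N_*$. For the stopped process:
\begin{itemize}
\item the conditional means sum to at most $\kappa N_*\sqrt{\ell^3/q}$ in absolute value;
\item the increments are bounded by $\kappa N_*\sqrt{\ell/q}$;
\item the predictable variation is at most $\kappa(N_*\ell^2+N_*^2\ell^2/q)\lesssim N_*^2\ell^2/q$.
\end{itemize}
By Freedman's inequality with $x=7\ell$, with probability at least $1-2n^{-7}$, the stopped process satisfies
\begin{equation}\label{eq.mart}
\max_i|M_i-M_0|\le\kappa\sqrt{\ell^3/q}\,(M_0+q).
\end{equation}
If $\kappa_1$ is large enough, the right-hand side is at most $N_*$. On this event the process is therefore never stopped.

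\emph{Conclusion.} For general $F_j$, apply Eq.~\eqref{eq.mart} to their positive and negative parts. By Hoeffding's inequality, with probability at least $1-n^{-7}$, the $2q$ observations set aside contribute at most $\omega/2$ to each coordinate of each $(e_j,u_j)$. For each $j$, their Gaussian substitutes contribute more than $\omega/2$ with probability at most $1/n$. Hence the left-hand side in the proposition is at most $M_{n-2q}+2$. The result follows for $\kappa_1$ large enough.\qed

\subsection{Counting the Empirical Coefficients}
For $\lambda\in\R$ and $\cJ\subset[d]$, define
\[
\pi_j(\lambda)=\Prob(|b_j+\sigma_jZ|>\lambda)+\frac1n,\qquad\Pi_\cJ=\sum_{j\in\cJ}\pi_j,\qquad\Pi=\Pi_{[d]} .
\]
The standard Gaussian density at $x$ is at most $(1+x_+)\Prob(Z>x)$, and it is at most $1/n$ when $x\ge\sqrt{2\ell}$. So $\log\pi_j$ is $\kappa\sqrt\ell$-Lipschitz, whatever the value of $b_j$. Hence, for $0\le a\le2\ell^{-1/2}$,
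\begin{equation}\label{eq.band}
\pi_j(\lambda-a)\lesssim\pi_j(\lambda+a),\qquad\Prob\bigl(\bigl||b_j+\sigma_jZ|-\lambda\bigr|\le a\bigr)\lesssim a\sqrt\ell\,\pi_j(\lambda).
\end{equation}
Moreover, for $\lambda\ge0$,
\begin{equation}\label{eq.far}
\Prob\bigl(|b_j+\sigma_jZ|>\lambda,\ |\sigma_jZ|\ge2\bigr)\ge\Prob(\sigma_jZ\ge2)\,\Prob(\sigma_jZ>\lambda-|b_j|)\ge c\bigl(\pi_j(\lambda)-1/n\bigr).
\end{equation}

\begin{lemma}\label{le.count}
Let $\cJ\subset[d]$ be deterministic. With probability at least $1-n^{-3}$, for all $\lambda\in[0,A\sqrt n]$ and $a\in[0,\ell^{-1/2}]$,
\begin{align}
\#\{j\in\cJ:|z_j|\ge\lambda\}&\lesssim\Pi_\cJ(\lambda)+\ell^3,\label{eq.c1}\\
\Pi_\cJ(\lambda)&\lesssim\#\{j\in\cJ:|z_j|>\lambda,\ |e_j|\ge1\}+\ell^3,\label{eq.c2}\\
\#\{j\in\cJ:\lambda\le|z_j|\le\lambda+a\}&\lesssim(a\sqrt\ell+n^{-1/4})\,\Pi_\cJ(\lambda)+\ell^3 .\label{eq.c3}
\end{align}
\end{lemma}
\begin{proof}
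Use Proposition~\ref{pro.conc} with $|B|=\lfloor n/2\rfloor$ and $q=\lceil4\kappa_1^2\ell^3\rceil$. Then $\eta\le1/2$ and $\omega$ is of order $\ell^2/\sqrt n$. Round $\lambda$ and $a$ down to multiples $\bar\lambda$ and $\bar a$ of $\omega$; there are at most $n^2$ such pairs. For $j\notin\cJ$, take $F_j=0$. For $j\in\cJ$, write $z=b_j+e$ and take $F_j(e,u)$ successively equal to
\[
\un\{|z|\ge\bar\lambda-\omega\},\qquad-\un\{|z|>\bar\lambda+2\omega,\ |e|\ge2\},\qquad\un\bigl\{\bigl||z|-\bar\lambda\bigr|\le\bar a+3\omega\bigr\}.
\]
The three bounds follow from Eq.~\eqref{eq.band}, Eq.~\eqref{eq.far} and a union bound.
\end{proof}

We have $\{j:|z_j|>\lambda(D)\}\subset m_D\subset\{j:|z_j|\ge\lambda(D)\}$. So, on the event of Lemma~\ref{le.count} for $\cJ=[d]$, Eq.~\eqref{eq.c1} and~\eqref{eq.c2} give
\begin{equation}\label{eq.size}
D+\Pi(\lambda(D))\lesssim L(D)+\ell^3\qquad\text{for all }D.
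\end{equation}

\subsection{Proof of Theorem~\ref{thm.oracle}}\label{app.oracle}
Let $J=\{j:|b_j|>\ell^2/2\}$. We work on $\Omega_0$ and on the events of Lemma~\ref{le.count} for $\cJ=[d]$ and $\cJ=J$. Each $j\in J$ contributes at least $e_j^2$ to $L(D)$. So Eq.~\eqref{eq.c2} with $\lambda=0$ gives
\begin{equation}\label{eq.J}
|J|\lesssim L(D)+\ell^3\qquad\text{for all }D.
\end{equation}

\emph{Decomposition of the criterion.} For $x=(e,u)\in\R^2$, $z=b_j+e$ and $a,a'\in\{0,1\}$, define
\begin{align}
h_j(x,a,a')&=2(\un_{j\in J}-a)b_je+a\bigl[(2V-1)u^2-2e^2\bigr]+(a-a')Q(z,u)\label{eq.h1}\\
&=-a'Q(z,u)+b_j^2+2\,\un_{j\in J}b_je-\bigl[ae^2+(1-a)b_j^2\bigr]+2(V-1)azu .\label{eq.h2}
\end{align}
Put $Y_{jv}(D)=h_j\bigl((e_j,u_{jv}),\un_{j\in m_D},\un_{j\in m_D^v}\bigr)$. The last term of Eq.~\eqref{eq.h2} vanishes when summed over $v$. By Eq.~\eqref{eq.formula}, $\Dh$ therefore minimizes
\[
L(D)+\frac1V\sum_v\sum_jY_{jv}(D).
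\]
Let $\rho(D)=\kappa\ell^{-3/2}L(D)+\kappa\ell^{14}\sqrt V$. We prove below that, outside an additional event of probability at most $n^{-2}$, for all $v$ and $D$,
\begin{equation}\label{eq.claim}
\sum_jY_{jv}(D)\ge-\rho(D),\qquad\text{and}\qquad\sum_jY_{jv}(D)\le\rho(D)\ \text{ if }\lambda(D)\le\ell^2 .
\end{equation}
This implies the theorem. Indeed, adding an index with $|z_j|>2\Lambda$ decreases $L$, so any minimizer $D^\star$ of $L$ satisfies $\lambda(D^\star)\le2\Lambda\le\ell^2$. Hence $L(\Dh)-\rho(\Dh)\le L(D^\star)+\rho(D^\star)$.

We apply Proposition~\ref{pro.conc} with $B=B_v$ and $q=\lceil\ell^{17}\rceil$. By the assumption on $V$,
\begin{equation}\label{eq.param}
\eta+\omega\sqrt V+V^{-1/2}\lesssim\ell^{-7},\qquad\eta q\lesssim\ell^{10},\qquad\omega\le\delta .
\end{equation}
All points within $\omega$ of $(e_j,u_{jv})$ belong to the box $\mathcal Q=[-2\Lambda,2\Lambda]\times[-2\delta,2\delta]$.

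\medbreak
\emph{First case: $\lambda(D)\le\ell^2$.} Round $\lambda(D)$ and $\lambda^v(D)$ down to multiples $\lambda$ and $\lambda'$ of $\omega$. Then $0\le\lambda,\lambda'\le\ell^2+1$ and $|\lambda-\lambda'|\le2\delta$. There are at most $n^2$ such pairs, and we fix one of them. Define, as functions of $x=(e,u)$,
\begin{gather*}
a=\un\{|z|>\lambda\},\qquad a'=\un\{|z-u|>\lambda'\},\qquad f_j=h_j(x,a,a')\,\un_{x\in\mathcal Q},\\
U_j=a+\un_{j\in J}+\sqrt V\,\un\bigl\{\bigl||z|-\lambda\bigr|\le4\delta\bigr\}.
\end{gather*}
On $\mathcal Q$, we have $\sqrt V|a-a'|\le U_j$. Let
\[
\cN_j=\bigl\{x\in\mathcal Q:\bigl||z|-\lambda\bigr|\le3\omega\ \text{ or }\ \bigl||z-u|-\lambda'\bigr|\le3\omega\bigr\},\qquad w_j=\pi_j(\lambda)+\un_{j\in J}.
\]
By Eq.~\eqref{eq.band}, applied conditionally on $u$ for the second band of $\cN_j$,
\begin{equation}\label{eq.EU}
\E U_j(W_j)\lesssim\ell\,w_j,\qquad\Prob(W_j\in\cN_j)\lesssim\omega\sqrt\ell\,w_j .
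\end{equation}

We first compare $Y_{jv}(D)$ with $f_j$. If $|b_j|>2\ell^2$, all the indicators of selection equal $1$ on $\mathcal Q$, and only the middle term of Eq.~\eqref{eq.h1} remains. Otherwise, $|z|\le3\ell^2$ on $\mathcal Q$. In both cases, for fixed values of the indicators, Eq.~\eqref{eq.h1} shows that on $\mathcal Q$
\[
|h_j|+V^{-1/2}\|\nabla_xh_j\|\lesssim\ell^4\bigl(a+\un_{j\in J}+\sqrt V|a-a'|\bigr).
\]
In particular, $|f_j|\lesssim\ell^4U_j$. Let $x$ be within $\omega$ of $(e_j,u_{jv})$. If $x\notin\cN_j$, then $a=\un_{j\in m_D}$ and $a'=\un_{j\in m_D^v}$. Hence, in all cases,
\begin{equation}\label{eq.env}
|Y_{jv}(D)-f_j(x)|\le g_j(x):=\kappa\ell^4\sqrt V\bigl(\omega U_j(x)+\un_{x\in\cN_j}\bigr).
\end{equation}

We next compute the mean of $f_j$. When $(e,u)=W_j$, the variable $u$ is independent of $z$, so $\E[azu]=0$. Also, $z+(V-1)u$ has mean $b_j$ and is independent of $z-u$, so
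\[
\E[-a'Q(z,u)]+b_j^2=\E\bigl[a'(e-u)^2+(1-a')b_j^2\bigr].
\]
By Eq.~\eqref{eq.h2}, it follows that
\[
\E h_j=\E k_j,\qquad\text{where}\qquad k_j=a'(u^2-2eu)+(a'-a)(e^2-b_j^2).
\]
On $\mathcal Q$, we have $|k_j|\lesssim\ell^4U_j/\sqrt V$. Both $h_j$ and $k_j$ have second moments at most $\kappa n^2$, and $\Prob(W_j\notin\mathcal Q)\le2n^{-8}$. So restricting them to $\mathcal Q$ changes their means by at most $\kappa n^{-3}$. With Eq.~\eqref{eq.param} and~\eqref{eq.EU}, we get
\[
|\E f_j(W_j)|+\E g_j(W_j)+\eta\,\E|f_j(W_j)|\lesssim\ell^5\bigl(V^{-1/2}+\omega\sqrt V+\eta\bigr)w_j\lesssim\ell^{-2}w_j .
\]

Now apply Proposition~\ref{pro.conc} to $F_j=(\pm f_j+g_j)/(\kappa\ell^4\sqrt V)$, which takes its values in $[-1,1]$ for $\kappa$ large enough. Take a union bound over $v$, $\lambda$, $\lambda'$ and the sign. By Eq.~\eqref{eq.env},
\[
\Bigl|\sum_jY_{jv}(D)\Bigr|\lesssim\ell^{-2}\bigl(\Pi(\lambda)+|J|\bigr)+\ell^{14}\sqrt V .
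\]
Eq.~\eqref{eq.band}, \eqref{eq.size} and~\eqref{eq.J} then give Eq.~\eqref{eq.claim}.

\medbreak
\emph{Second case: $\lambda(D)>\ell^2$.} Both $m_D$ and $m_D^v$ are then contained in $J$. Put $\chi_j=\un_{j\in m_D}-\un_{j\in m_D^v}$. By definition of the two subsets, $\sum_j\chi_jz_j^2\ge0$ and $\sum_j\chi_j(z_j-u_{jv})^2\le0$. The second expression in Eq.~\eqref{eq.Q} yields
\[
\sum_j\chi_jQ(z_j,u_{jv})\ge-\Lambda^2|m_D\setminus m_D^v|=-\Lambda^2|m_D^v\setminus m_D|\ge-\Lambda^2|J\setminus m_D| .
\]
Therefore, by Eq.~\eqref{eq.h1},
\[
\sum_jY_{jv}(D)\ge\sum_{j\in J}\bigl[(2V-1)u_{jv}^2-2e_j^2\bigr]-\sum_{j\in J\setminus m_D}\bigl(2\Lambda|b_j|+3\Lambda^2\bigr).
\]
Since $|b_j|>\ell^2/2$ on $J$, the last sum is at most $\kappa\ell^{-3/2}L(D)$.

The first sum on the right does not depend on $D$. The function $(2V-1)u^2-2e^2$ has mean $\sigma_j^2/(V-1)\ge0$ at $W_j$. On $\mathcal Q$, it is bounded by $\kappa\ell$ and is $\kappa\ell\sqrt V$-Lipschitz. Apply Proposition~\ref{pro.conc} to its opposite, multiplied by $\un_{j\in J}\un_{x\in\mathcal Q}/(\kappa\ell)$. This shows that the first sum is at least $-\kappa\ell^{-6}|J|-\kappa\ell^{11}$. With Eq.~\eqref{eq.J}, Eq.~\eqref{eq.claim} follows.\qed

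\subsection{Proof of Proposition~\ref{pro.smallV}}\label{app.smallV}
We work on $\Omega_0$. Define
\[
\mathcal A(D)=\min_{|m|=D}\sum_{j\notin m}b_j^2,\qquad N(D)=\max_{|m|=D}\sum_{j\in m}e_j^2,\qquad\cR=\sum_j\min\{b_j^2,4\Lambda^2\},
\]
and let $K=\{j:|b_j|>2\Lambda\}$. We first prove, using only $\max_j|e_j|\le2\Lambda$, that
\begin{equation}\label{eq.det}
\mathcal A(D)\le L(D)\le3\mathcal A(D)+9N(D),\qquad N(D)\le2L(D)+10\,\cR .
\end{equation}
Drop the argument $D$ and write $m=m_D$. The first inequality is clear. If $m^\star$ attains $\mathcal A$, then
\[
\|b_{m^\star\setminus m}\|\le\|z_{m^\star\setminus m}\|+\sqrt N\le\|z_{m\setminus m^\star}\|+\sqrt N\le\sqrt{\mathcal A}+2\sqrt N,
\]
which gives the second one. For the third one, start from a set attaining $N$. By removing at most $2|K|$ indices, we obtain $m'\subset K^c$ with $|m'|\le|m\setminus K|$. Then $N\le2\cR+\|e_{m'}\|^2$, and
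\[
\|e_{m'}\|\le\|z_{m'}\|+\sqrt\cR\le\|z_{m\setminus K}\|+\sqrt\cR\le\sqrt L+2\sqrt\cR .
\]

Define $L^v$ and $N^v$ as $L$ and $N$, with $e_j-u_{jv}$ and $m_D^v$ in place of $e_j$ and $m_D$. They also satisfy Eq.~\eqref{eq.det}. Let $\bar L=V^{-1}\sum_vL^v$. Since $N$ is a convex function of $e$, we have $N\le V^{-1}\sum_vN^v$. Hence
\begin{equation}\label{eq.refit}
L(\Dh)\le21\,\bar L(\Dh)+90\,\cR\qquad\text{and}\qquad\bar L(|K|)\le12\,\cR .
\end{equation}

Let $t_D^v\in\R^d$ have coordinates $(z_j-u_{jv})\un_{j\in m_D^v}-b_j$, so that $\|t_D^v\|^2=L^v(D)$. Up to a term that does not depend on $D$,
\[
n\,\critCV(D)=\bar L(D)-2\sum_v\langle t_D^v,T_{\cdot v}\rangle .
\]
Given the training sample, $\langle t_D^v,T_{\cdot v}\rangle$ is a sum of independent centered variables bounded by $2A\|t_D^v\|$, with total variance at most $A\|t_D^v\|^2$. By Bernstein's inequality, with probability at least $1-n^{-2}$, it is bounded by $\kappa\ell\|t_D^v\|$ for all $v$ and $D$. On this event, $\bar L(\Dh)\le3\bar L(|K|)+\kappa V^2\ell^2$, and Eq.~\eqref{eq.refit} concludes the proof.\qed

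\subsection{Proof of Theorem~\ref{thm.lower}}\label{app.lower}
For each $j$, the variables $T_{jv}$ are independent and sub-Gaussian with variance factor $A^2/V$. So $\E\exp(VT_{jv}^2/(4A^2))\le\sqrt2$, and $\Prob(\sum_vT_{jv}^2>8A^2)\le\exp(-V)$. By Eq.~\eqref{eq.T}, with probability at least $1-n\exp(-V)$,
\begin{equation}\label{eq.u2}
\max_j\sum_vu_{jv}^2\le32A^2 .
\end{equation}
Let $\lambda_1=c_0\sqrt\ell$, with $c_0$ so small that $\Prob(|\sigma_jZ|>\lambda_1)\ge n^{-1/(2A)}$ for all $j$. Let $\cJ=\{j:|b_j|\le\lambda_1/2\}$. We work on the intersection of $\Omega_0$, of the event \eqref{eq.u2}, and of the events of Lemma~\ref{le.count} for $[d]$ and $\cJ$. The rest of the argument is deterministic.

By \eqref{H2}, $\Pi(\lambda_1)\ge n^{1/2+1/(2A)}$. So Eq.~\eqref{eq.c2} gives
\begin{equation}\label{eq.l1}
\lambda(D)>\lambda_1\qquad\text{for all }D\le3\sqrt n .
\end{equation}
Let $N=\lceil c_1\sqrt V/\ell\rceil$, and suppose for contradiction that $L(\Dh)\le c_2N\ell$. The small constants $c_1,c_2$ are chosen below, and no other constant depends on them. Since $V\ge\ell^9$, we have $\ell^3=o(N)$. By Eq.~\eqref{eq.size},
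\begin{equation}\label{eq.Dhat}
\Dh\le\kappa c_2N\ell\le\sqrt n .
\end{equation}
By Eq.~\eqref{eq.l1}, each index in $\cJ\cap m_{\Dh}$ contributes at least $\lambda_1^2/4$ to $L(\Dh)$. So does each index outside $\cJ\cup m_{\Dh}$. For $c_2\le c_0^2/8$, there are thus at most $N/2$ indices of either kind.

\emph{A stable size exists.} Suppose that $\lambda(D-1)-\lambda(D)\le2\delta$ for all $D$ with $\Dh+N<D\le\Dh+2N$. Put $\lambda=\lambda(\Dh+2N)$ and $a=2\delta N\le4\kappa_0c_1\ell^{-1/2}$. The $N$ coefficients with these ranks satisfy $\lambda\le|z_j|\le\lambda+a$, and at least $N/2$ of them belong to $\cJ$. On the other hand, at most $5N/2$ indices of $\cJ$ satisfy $|z_j|>\lambda$, so $\Pi_\cJ(\lambda)\lesssim N$ by Eq.~\eqref{eq.c2}. Then Eq.~\eqref{eq.c3} gives
\[
N/2\le\bigl(\kappa c_1+o(1)\bigr)N,
\]
which is false if $c_1$ is small enough. Hence some $D'$ with $\Dh+N<D'\le\Dh+2N$ satisfies $\lambda(D'-1)-\lambda(D')>2\delta$. On $\Omega_0$, this size is stable.

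\emph{It has a smaller criterion.} By Lemma~\ref{le.basic} and Eq.~\eqref{eq.u2}--\eqref{eq.Dhat}, for either criterion,
\[
n\bigl[\mathrm{crit}(D')-\mathrm{crit}(\Dh)\bigr]\le-\sum_{j\in m_{D'}\setminus m_{\Dh}}z_j^2+\kappa D'\le-c_0^2N\ell+\kappa(c_2N\ell+N).
\]
This is negative if $c_2$ is small enough, which contradicts the definition of $\Dh$. Therefore $L(\Dh)>c_2N\ell\ge c_1c_2\sqrt V$.\qed

\subsection{Proof of Theorem~\ref{thm.reg}}\label{app.reg}
In this section, constants may depend on $k$, and also on $V$ in the proof of (i). Let $S^\star$ be the support of $\theta$. Treat the noise as a variable of index $0$. Let $G$ and $G^v$ be the second-moment matrices of $(\varepsilon_i,x_i)$ under $P_n$ and $P_n^v$. A superscript $\circ$ refers to any of these $V+1$ samples, and $\|\cdot\|_\infty$ is the largest entry in absolute value. With probability tending to one:
\begin{itemize}
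\item[(a)] $\|G^\circ-I\|_\infty\le\alpha:=\kappa\sqrt{\ell/n}$ and $\|G^v-G\|_\infty\le\alpha':=\kappa\ell/\sqrt{nV}$;
\item[(b)] all principal submatrices of $G^\circ$ of order at most $2n/\ell^2$ have their eigenvalues in $[1/2,2]$;
\item[(c)] if $V\ge\ell$, then $\sum_v(G^v_{0j}-G_{0j})^2\le\kappa/n$ for all $j\in[d]$.
\end{itemize}
Facts (a) and (b) follow by union bounds from Bernstein's inequality and from the usual bounds on the singular values of Gaussian matrices \citep[Chapters~2 and~4]{Ver18}. For (c), as in Eq.~\eqref{eq.T}, the sum is at most $4n^{-2}\sum_v(\sum_{i\in B_v}\varepsilon_ix_{ij})^2$. Given $\varepsilon$, the last sum is a weighted chi-square variable. With probability tending to one, it is at most $2\|\varepsilon\|^2+\kappa\ell\max_v\|\varepsilon_{B_v}\|^2\lesssim n+\ell(n/V+\ell)$ for all $j$.

Write $h_D^\circ=\thh_D^{\,\circ}-\theta$, and define the apparent gain
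\[
\Gamma^\circ(D)=G^\circ_{00}-P_n^\circ\gamma(\thh_D^{\,\circ})=2\langle G^\circ_{0\cdot},h_D^\circ\rangle-(h_D^\circ)^\top G^\circ h_D^\circ .
\]
If $D<k$, then $\|h_D^\circ\|\ge\min_{j\in S^\star}|\theta_j|$. If $D\ge k$, then $\Gamma^\circ(D)\ge0$, so (a) and (b) give $\|h_D^\circ\|^2\le16\alpha^2(D+k)=o(1)$. In that case the best subset contains $S^\star$, and the normal equations yield
\begin{equation}\label{eq.gain}
\tfrac12\|h_D^\circ\|^2\le\Gamma^\circ(D)=(h_D^\circ)^\top G^\circ h_D^\circ\le2\|h_D^\circ\|^2 .
\end{equation}

\emph{Proof of (i).} The vector $h_D^v$ is independent of the fold $B_v$. By Bernstein's inequality, with probability tending to one, for all $D$ and $v$,
\[
\tfrac14\|h_D^v\|^2-\kappa\ell/n\le P_n^{(B_v)}\bigl[\gamma(\thh_D^{\,v})-\gamma(\theta)\bigr]\le3\|h_D^v\|^2+\kappa\ell/n .
\]
Comparing $\Dh$ with $k$ gives $V^{-1}\sum_v\|h^v_{\Dh}\|^2\lesssim\ell/n$, hence $\Dh\ge k$. By the analogue of Eq.~\eqref{eq.erm}, $\Gamma(\Dh)\le V^{-1}\sum_v\Gamma^v(\Dh)$. We conclude with Eq.~\eqref{eq.gain}.

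\medbreak
\emph{Proof of (ii).} Put $R=\lfloor\sqrt V/\ell^2\rfloor$. Then $R\alpha\lesssim\ell^{-3/2}$ and $\ell=o(R)$.

\emph{Step 1: the variables interact weakly.} For $S\subset[d]$ with $|S|\le R+k$, let $G^\circ(S)$ be the Schur complement of $G^\circ_{SS}$ in $G^\circ$. For $i,j\notin S\cup\{l\}$,
\[
G^\circ_{ij}(S\cup\{l\})=G^\circ_{ij}(S)-G^\circ_{il}(S)\,G^\circ_{lj}(S)/G^\circ_{ll}(S).
\]
As long as $\|G^\circ(S)-I\|_\infty\le2\alpha$ and $\|G^v(S)-G(S)\|_\infty\le2\alpha'$, the last term is bounded by $8\alpha^2$, and its values for $G$ and $G^v$ differ by at most $\kappa\alpha\alpha'$. Since $(R+k)\alpha\to0$, these two bounds hold for all such $S$, by (a) and induction.

For $S\subset[d]\setminus S^\star$ with $|S|\le R$, put $F^\circ(S)=n\bigl[G^\circ_{00}-G^\circ_{00}(S\cup S^\star)\bigr]$. Adding a variable $j$ increases $F^\circ$ by $nG^\circ_{0j}(S\cup S^\star)^2/G^\circ_{jj}(S\cup S^\star)$. This increment changes by at most $\kappa n\alpha^3$ when another variable is added to $S$. It changes by at most $\kappa n\alpha\alpha'$ when $G$ is replaced by $G^v$. Both quantities are bounded by $\tau:=\kappa\ell^{3/2}/\sqrt V$. Hence, if $|S\setminus S'|=|S'\setminus S|=m$ and $|S\cup S'|\le R$,
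\begin{align}
F(S)+F(S')&\le F(S\cup S')+F(S\cap S')+\tau m^2,\label{eq.mod}\\
\bigl|(F^v-F)(S)-(F^v-F)(S')\bigr|&\le2\tau m .\label{eq.pert}
\end{align}

\emph{Step 2: a point of strong concavity.} The variables $\zeta_j=\sqrt n\,G_{0j}/\sqrt{G_{00}}$ are independent standard Gaussians. Define $t$ by $(d-k)\Prob(Z^2>t-1)=R/100$, so that $t\to\infty$. For $0\le r\le R$, put
\[
\Phi(r)=\max_{|S|=r}F(S),\qquad\Psi(r)=\Phi(r)-tr+2\tau r^2 .
\]
By (a), $\max_j\zeta_j^2\lesssim\ell$ and $F(S)=(1+O(R\alpha))\sum_{j\in S\cup S^\star}\zeta_j^2$. Since $\tau R\to0$, we get, uniformly in $r\le R$,
\[
\Psi(r)=\sum_{i\le r}\bigl(\zeta_{(i)}^2-t\bigr)+o(R),
\]
where $\zeta_{(1)}^2\ge\zeta_{(2)}^2\ge\cdots$ are the ordered values of $(\zeta_j^2)_{j\notin S^\star}$.

For $x\ge0$, the ratio $\Prob(Z^2>y+x)/\Prob(Z^2>y)$ is at most $\exp(-x/2)$, and it tends to this value as $y\to\infty$. By Chebyshev's inequality, with probability tending to one, the indices $j\notin S^\star$ therefore satisfy
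\[
\#\{j:\zeta_j^2>t-1\}\le\frac R{50},\qquad\#\{j:\zeta_j^2>t+1\}\ge\frac R{280},\qquad\sum_j(\zeta_j^2-t)_+\le\frac R{25}.
\]
So $\Psi(r)<0$ for $r\ge R/2$, and a maximizer $r^\star$ of $\Psi$ satisfies $r^\star<R/2$ and $\Psi(r^\star)\ge R/300$. By maximality, for $1\le m\le r^\star$,
\begin{equation}\label{eq.conc}
2\Phi(r^\star)-\Phi(r^\star+m)-\Phi(r^\star-m)\ge4\tau m^2 .
\end{equation}

\emph{Step 3: stability.} Let $\widehat S$ attain $\Phi(r^\star)$. Let $S'$ have the same size, with $|S'\setminus\widehat S|=m\ge1$. By Eq.~\eqref{eq.mod} and~\eqref{eq.conc}, $F(\widehat S)-F(S')\ge3\tau m^2$. By Eq.~\eqref{eq.pert}, $F^v(\widehat S)>F^v(S')$ for every $v$. So $S=\widehat S\cup S^\star$ is the best subset of size $D'=r^\star+k$ in all $V+1$ samples.

\emph{Step 4: conclusion.} The normal equations give, on $S$,
\[
\Delta_v:=\thh^{\,v}_{D'}-\thh_{D'}=(G^v_{SS})^{-1}\bigl[(G^v-G)_{S0}-(G^v-G)_{SS}\,h_{D'}\bigr].
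\]
Since $\|h_{D'}\|_1\le2D'\alpha\lesssim\ell^{-3/2}$, facts (a)--(c) yield $\sum_v\|\Delta_v\|^2\lesssim D'/n$. Expanding the quadratic functions $P_n\gamma$ and $P_n^v\gamma$ around their minimizers on $S$, we get
\[
\critCV(D')-P_n\gamma(\thh_{D'})=\frac1V\sum_v\Delta_v^\top\bigl[VG+(V-1)G^v\bigr]\Delta_v\lesssim\frac{D'}n .
\]
By Eq.~\eqref{eq.erm}, $P_n\gamma(\thh_{\Dh})\le\critCV(\Dh)\le\critCV(D')$. Since $t\to\infty$, it follows that
\[
n\Gamma(\Dh)\ge\Phi(r^\star)-\kappa(r^\star+k)\ge\Psi(r^\star)-\kappa k\ge R/400 .
\]
If $\Dh\ge k$, Eq.~\eqref{eq.gain} gives $n\|h_{\Dh}\|^2\ge R/800$. If $\Dh<k$, the loss is bounded away from zero. In both cases, (ii) follows.\qed

\end{document}
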